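# A Direct Proof of the Correspondence between First-order Combinatorial Proofs and Deep Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hughes, Straßburger and Wu showed that first-order combinatorial proofs correspond to deep inference derivations made of a linear part followed by contractions and weakenings. Their proof encodes the quantifiers propositionally, applies known propositional theorems, and lifts the results back. We give a self-contained proof with no encoding, no sequent calculus and no permutation lemmas. It rests on a correctness criterion stated with stable sets, and on the fact that skew liftings can be found inside a subformula. The derivation we construct is already decomposed into five phases. We also show that the sixth phase claimed in the original paper cannot always be separated.

## I. Introduction

A derivation in first-order logic records many choices, such as the order of independent inferences, that have no bearing on the argument it expresses. *Combinatorial proofs*, introduced by Hughes for propositional logic [2] and then for first-order logic [3], discard these choices. A combinatorial proof consists of a *fonet*, which carries the axioms and witnesses, and a *skew bifibration*, which carries the contractions and weakenings.

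The main theorem of Hughes, Straßburger and Wu [1, Theorem 19] matches these two components with the two halves of a decomposed derivation in the system $\mathsf{KS1}$. Their proof, the only one we know of, makes two reductions to propositional logic. Fonets are replaced by *frames*, to which two theorems of Retoré [5], [6] are applied, and a derivation is recovered through the sequent calculus. Skew bifibrations are replaced by *propositional encodings*, to which theorems of Straßburger [7] and of Ralph and Straßburger [8] are applied. The resulting derivations are then permuted until they can be read as first-order ones.

We replace the reductions, and the theorems they lead to, by two observations.

1. An incorrect net can be recognized by a stable set of vertices, which we call a *trap*. A trap, unlike an induced cycle, is easily carried upwards through a linear rule.
2. A skew lifting between two vertices of a subformula lies inside that subformula. This lets us sort the source of a skew bifibration according to the main connective of its target.

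Beyond these, the proof uses only the existence of most general unifiers [15] and the fact that the graph of a formula has no induced four-vertex path [16].

Several ingredients are borrowed, though we prove them here. Sequentialization through Kotzig's bridge theorem [9] is due to Retoré [5], and applying it to the outermost conjunctions follows Hughes [2]. We prove that theorem by Edmonds' blossom contraction [10]. Other short propositional sequentializations are given in [11], [12]. Stable sets already occur in the coherence-space criteria of Retoré [13] and Ehrhard [14]. The use of maximal cliques to compose skew fibrations comes from [4], and Lemma 12 is a first-order relative of the characterization of medial in [7].

**Outline:** Sections II–IV give the definitions and Section V states the results. Section VI treats the linear half and Section VII the structural half. Section VIII puts them together.

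## II. Preliminaries: Formulas and Graphs

### A. Formulas

Formulas are built by $\wedge,\vee,\exists,\forall$ from the atoms $\mathsf t$, $\mathsf f$, $p\,r_1\dots r_n$ and $\bar p\,r_1\dots r_n$, where the $r_i$ are terms. A formula is ***rectified*** if no variable is quantified twice or is both free and bound. We write $\widehat A$ for a rectified form of $A$. The congruence $\equiv$ is generated by associativity and commutativity of $\wedge$ and $\vee$, commutation of consecutive quantifiers of the same kind, and

$$\forall x.(D\vee E)\equiv(\forall x.D)\vee E,\qquad \exists x.(D\wedge E)\equiv(\exists x.D)\wedge E\qquad(x\text{ not free in }E).$$

### B. Fographs

The graph $⟦A⟧$ has two sorts of vertices. The ***literals*** are the occurrences of atoms, labelled by those atoms. The ***binders*** are the occurrences of quantifiers, labelled by their variables. Two vertices are adjacent if they lie on opposite sides of a conjunction, or if one is the binder of a subformula $\exists x.D$ and the other lies in $D$. The graph is invariant under $\equiv$.

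A ***fograph*** is the graph of a rectified formula, up to renaming of bound variables. In a fograph we name binders by their variables, and a binder ***binds*** the literals containing its variable. (This agrees with the intrinsic definition in [1]: read each cotree node as a string of quantifiers, one for each binder child, in front of the disjunction or conjunction of the other children.)

We identify a subformula with its set of vertices. The ***scope*** of a binder will mean the subformula that it heads, including the binder itself. A set of vertices is ***stable*** if no two of them are adjacent.

A vertex $v$ ***sees*** $w$ if they are adjacent, or if $v=w$ is an existential binder. It sees a set if it sees some member. Let $N(v)$ be the set of vertices that $v$ sees. We use three facts, of which the first is standard [16] and the others are immediate.

- **(P)** $⟦A⟧$ has no induced path on four vertices.
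- **(M)** A vertex outside a subformula is adjacent to all of it or to none of it.
- **(N)** Let $v$ be in the scope of $b$. If $b$ is universal, then $N(b)\subseteq N(v)$. If $b$ is existential, then $N(v)\subseteq N(b)$.

## III. First-order Combinatorial Proofs

### A. Fonets

A fograph is ***linked*** if its literals other than $\mathsf t$ are partitioned into ***links***, which are pairs of literals with dual predicate symbols. In particular, $\mathsf f$ does not occur. A ***dualizer*** is a substitution $\delta$ for the existential variables that turns each link into a pair of dual atoms.

The ***$\delta$-leaps*** are the links, together with the pairs $\{x,y\}$ where $x$ is existential, $y$ is universal and $y$ occurs in $x\delta$. If a dualizer exists, there is a most general one, of which every other is an instance. Its leaps are therefore leaps of every dualizer.

A nonempty vertex set $W$ ***induces a bimatching*** if each of its vertices lies on exactly one edge inside $W$, and on exactly one leap of the most general dualizer inside $W$. A ***fonet*** is a linked fograph with a dualizer and without such a set.

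### B. Skew Bifibrations

A graph homomorphism $\varphi$ is a ***skew fibration*** if, whenever $w$ is adjacent to $\varphi(v)$, some neighbour $u$ of $v$ has $\varphi(u)$ not adjacent to $w$. We call $u$ a ***lifting*** of $w$ at $v$. A skew fibration between fographs is a ***skew bifibration*** if

- it acts on labels by a variable renaming $\rho_\varphi$ that sends no free variable to a bound one,
- it sends existential binders to existential binders, and
- it maps the binders of each literal bijectively onto the binders of its image.

A ***combinatorial proof*** of a rectified formula $A$ is a skew bifibration from a fonet to $⟦A⟧$.

We have made explicit three conventions that hold in [3] and are tacit in [1]. Without any one of them, an invalid formula would have a combinatorial proof.

- The conclusion is rectified. Otherwise $(\forall x.px)\vee\bar px$ would have a proof.
- Dualizers act only on existential variables. Otherwise $\forall y.\forall z.(py\vee\bar pz)$ would have a proof.
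- Free variables stay free. Otherwise we could rename $z$ to $x$ in the valid formula $(\exists x.p(x,z))\vee\exists u.\bar p(fu,u)$.

## IV. The Deep Inference System KS1

The rules of $\mathsf{KS1}$ rewrite a subformula in any context, and bound variables may be renamed at any time. The ***linear*** rules, which form the system $\mathsf{MLS1^X}$, are $\equiv$ and

$$\begin{array}{lll}
\forall:\ \mathsf t\to\forall x.\mathsf t & \mathsf{ai}:\ \mathsf t\to a\vee\bar a & \mathsf t:\ D\to D\wedge\mathsf t\\
\mathsf s:\ D\wedge(E\vee F)\to(D\wedge E)\vee F\quad & \mathsf{mix}:\ D\wedge F\to D\vee F\quad & \exists:\ D[x/r]\to\exists x.D
\end{array}$$

where $a$ is an atom. The ***structural*** rules, which form the system $\mathsf{Str}$, are $\equiv$ and

$$\begin{array}{ll}
\mathsf w:\ D\to D\vee E & \mathsf w_\forall:\ D\to\forall x.D\quad(x\text{ not free in }D)\\
\mathsf{ac}:\ a\vee a\to a & \mathsf c_\forall:\ \forall x.\forall x.D\to\forall x.D\\
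\mathsf m_\forall:\ (\forall x.D)\vee(\forall x.E)\to\forall x.(D\vee E)\quad & \mathsf m_\exists:\ (\exists x.D)\vee(\exists x.E)\to\exists x.(D\vee E)\\
\mathsf m:\ (D\wedge E)\vee(F\wedge G)\to(D\vee F)\wedge(E\vee G).
\end{array}$$

Following the vertices through a structural derivation from $B$ to $A$ gives a map $⟦B⟧\to⟦A⟧$, called its ***trace***.

## V. Main Results

**Theorem 1.** *Let $A$ be a rectified formula.*

*(a) For every combinatorial proof $\varphi\colon\mathcal C\to⟦A⟧$ there are a formula $C$ with $⟦C⟧=\mathcal C$ and a derivation*

$$\mathsf t\xrightarrow{\forall,\,\mathsf{ai},\,\mathsf t}\cdot\xrightarrow{\mathsf s,\,\mathsf{mix},\,\exists,\,\equiv}A'\xrightarrow{\mathsf m,\,\mathsf m_\forall,\,\mathsf m_\exists,\,\equiv}\cdot\xrightarrow{\mathsf{ac},\,\mathsf c_\forall}\cdot\xrightarrow{\mathsf w,\,\mathsf w_\forall,\,\equiv}A\tag{1}$$

*with $A'=C\rho_\varphi$. Its instances of $\mathsf{ai}$ create exactly the links of $\mathcal C$, and its trace from $A'$ to $A$ is $\varphi$.*

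*(b) Conversely, let $\mathsf t\xrightarrow{\mathsf{MLS1^X}}A'\xrightarrow{\mathsf{Str}}A$ be a derivation in which $A'$ is $\mathsf f$-free. Then $⟦\widehat{A'}⟧$, linked by the instances of $\mathsf{ai}$, is a fonet, and the trace $⟦\widehat{A'}⟧\to⟦A⟧$ is a combinatorial proof.*

Here $C\rho_\varphi$ is $C$ with all its variables, free and bound, renamed by $\rho_\varphi$. Theorem 1 is [1, Theorem 19], with the order of the rules in (1) as extra information. It yields soundness, completeness and decomposition [1, Theorems 14, 16 and 18].

**Corollary 2.** *For a rectified formula $A$ the following are equivalent: (i) $A$ is valid; (ii) $A$ has a combinatorial proof; (iii) $A$ has a derivation of shape (1) whose four intermediate formulas are $\mathsf f$-free; (iv) $A$ is derivable from $\mathsf t$ in $\mathsf{KS1}$.*

Theorem 17 of [1] asserts in addition that the second phase of (1) can be split into $\{\mathsf s,\mathsf{mix},\equiv\}$ followed by $\{\exists\}$. This refinement is false.

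**Proposition 3.** *The valid formula $\bar q\vee(q\wedge\forall y.py)\vee\exists x.\bar px$ has no derivation of that refined shape.*

## VI. Fonets and Linear Derivations

### A. Traps

**Definition 4.** Let $\delta$ be a dualizer of a linked fograph. A ***$\delta$-trap*** is a nonempty stable set $S$ with a choice, for each $s\in S$, of a $\delta$-leap $\{s,s^+\}$ such that $s^+$ sees $S$. The dualizer is ***safe*** if it has no trap.

For example, $\{p,\bar q\}$ is a trap in $(p\wedge q)\vee(\bar p\wedge\bar q)$, and $\{x\}$ is a trap in $\exists x.\forall y.(px\vee\bar py)$.

We need a standard property of unification.

**Lemma 5.** *If $\delta$ is a most general dualizer and $x\delta$ is not a variable, then $x\delta=r\delta$ for some non-variable subterm $r$ of a literal.*

*Proof.* Suppose not. Let $\theta$ replace all occurrences of the term $x\delta$ by one fresh variable, and put $u\delta'=\theta(u\delta)$. By induction, $r\delta'=\theta(r\delta)$ for every subterm $r$ of a literal, so $\delta'$ is a dualizer. It is not an instance of $\delta$, because $x\delta'$ is a variable. ∎

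**Lemma 6.** *A linked fograph is a fonet if and only if it has a safe dualizer.*

*Proof.* If $W$ induces a bimatching, the two matchings divide $W$ into even cycles. Taking every other vertex of each cycle gives a trap, for every dualizer.

Conversely, suppose that the most general dualizer $\delta$ has a trap. Give each literal weight 1, and give each binder $u$ the number of symbols in $u\delta$ as its weight. Choose a trap for which $W=S\cup S^+$ has least total weight. We show that $W$ induces a bimatching.

*Step 1: $W$ forms a cycle.* Draw an arrow from $s\in S$ to each vertex of $S$ that $s^+$ sees. The vertices of a shortest directed cycle again form a trap. So we may assume that $S=\{s_i\mid i\in\mathbb Z/n\}$, where $t_i=s_i^+$ sees $s_{i+1}$ and no other vertex of $S$. In particular, the $t_i$ are distinct.

The set $T$ of the $t_i$ is stable. Indeed, suppose that $t_it_j$ is an edge. If $t_i\in S$, then $t_i=s_{i+1}$ because $S$ is stable, and $t_j$ does not see $s_{i+1}$. So $t_i\notin S$, and likewise $t_j\notin S$. Then the path $s_{i+1}t_it_js_{j+1}$ contradicts (P).

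Hence $T$, with $t_i^+=s_i$, is a trap with the same $W$, and the roles of $S$ and $T$ are symmetric.

*Step 2: $S$ and $T$ are disjoint.* A common vertex is an existential binder $x=t_i=s_{i+1}$. Then $y_1=s_i$ and $y_2=t_{i+1}$ are universal and occur in $x\delta$. They are distinct, since $y_2$ sees $s_{i+2}\in S\setminus\{x\}$ while $y_1$ does not see $S$.

Take $r$ as in Lemma 5, and variables $u_1,u_2$ of $r$ such that $y_k$ occurs in $u_k\delta$. Each $u_k$ is either $y_k$ or an existential binder with a leap to $y_k$, and the set $\{u_1,u_2\}$ weighs less than $x$. The scopes of $u_1$ and $u_2$ share a literal, so they are nested. By (N) and symmetry, we may assume $N(u_2)\subseteq N(u_1)$.

Remove $x$ from $S$. If $u_2$ does not see what remains, then $u_2\ne y_2$, and we add $u_2$ with $u_2^+=y_2$. In either case we get a stable set that is seen by $u_2$, and hence by $u_1$. This set contains $y_1$, so $u_1\neq y_1$, and we may put $y_1^+=u_1$. The result is a lighter trap, a contradiction.

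*Step 3: $W$ contains no other leaps.* By Steps 1 and 2, the edges inside $W$ are the disjoint pairs $t_is_{i+1}$. A literal has only one leap, so a leap inside $W$ other than the $\{s_i,t_i\}$ joins an existential $x$ to a universal $y$. By symmetry, assume $y=s_i$. Whether $x$ is in $S$ or in $T$, it sees $S$. Putting $y^+=x$ removes $t_i$ from $W$ and gives a lighter trap, a contradiction. ∎

### B. From Linear Derivations to Fonets

**Lemma 7.** *If $\mathsf t\xrightarrow{\mathsf{MLS1^X}}C$ with $C$ rectified and $\mathsf f$-free, then $⟦C⟧$, linked by the instances of $\mathsf{ai}$, has a safe dualizer.*

*Proof.* No linear rule removes an $\mathsf f$, so every line is $\mathsf f$-free. We use induction on the derivation. The formula $\mathsf t$ has no leaps. Consider a step $P\to Q$ and a safe dualizer $\delta$ of $P$. Rename so that both formulas are rectified, corresponding binders have the same name, and any new binder is fresh. We turn a trap $S$ of $Q$ into a trap of $P$.

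*Rules $\equiv$, $\forall$, $\mathsf t$.* A new vertex has no leap, so $S$ is a trap of $P$.

*Rule $\mathsf{ai}$.* The two new literals have the same neighbours. If one were in $S$, the other would be adjacent to a vertex of $S$, and $S$ would not be stable. So $S$ is a trap of $P$.

*Rules $\mathsf s$, $\mathsf{mix}$.* In the notation of Section IV, $⟦P⟧$ is $⟦Q⟧$ with all edges between $D$ and $F$ added. If $S$ misses $D$, it is a trap of $P$. Otherwise $S\setminus F$ is one. Indeed, a vertex that sees $S\cap F$ in $Q$ lies in $F$ or outside the rewritten subformula, and in both cases it is adjacent in $P$ to all of $D$.

*Rule $\exists$, from $D[x/r]$ to $\exists x.D$.* If $x$ does not occur in $D$, take $r$ to be a fresh variable. Extend $\delta$ to a dualizer of $Q$ by $x\delta=r\delta$. Every variable of $r$ that is bound in $Q$ has $x$ in its scope. So for each new leap $\{x,y\}$,

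> $x$ is in the scope of $y$, or in the scope of an existential $u\ne x$ that has a leap to $y$.

Suppose that $x\in S$, and let $y=x^+$. The first alternative would give $x$ a neighbour in $S$, by (N), so the second holds. Replace the part of $S$ in the scope of $u$ by $u$ alone, with $u^+=y$. The new set is stable by (M), and it is a trap by (N).

We may therefore take $S$ minimal among the traps not containing $x$. Suppose that $y^+=x$ for some $y\in S$, and let $s\in S$ be adjacent to $x$. If $x$ were in the scope of $y$, then $s\ne y$ would be in that scope too, by (M). Then $S\setminus\{y\}$ would be a smaller trap, by (N). So the second alternative holds, and by (N) we may put $y^+=u$ instead. After these changes the trap does not mention $x$, so it is a trap of $P$. ∎

### C. From Fonets to Linear Derivations

**Lemma 8** (Kotzig [9]). *Let $M$ be a nonempty perfect matching of a finite multigraph. If no cycle alternates between edges inside and outside $M$, then some edge of $M$ is a bridge.*

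*Proof.* Discard loops and use induction on $|M|$. Take a longest alternating path $v_0\dots v_k$ that begins and ends with edges of $M$. If $v_k$ has no other edge, then $v_{k-1}v_k$ is a bridge. Otherwise, by maximality, $v_k$ has an edge outside $M$ to some $v_j$, and $j$ is odd because no cycle alternates.

Contract the odd cycle $Z=v_j\dots v_k$ to one vertex. The remaining edges of $M$, among them $v_{j-1}v_j$, form a perfect matching. Each vertex of $Z$ other than $v_j$ is joined to $v_j$ by an even alternating path in $Z$ that starts with an edge of $M$. So an alternating cycle in the contracted graph would give one in the original. By induction the contracted graph has a bridge in $M$, and this edge is a bridge of the original. ∎

**Lemma 9.** *Let $C$ be rectified and linked, with a safe dualizer $\delta$. Then there is a derivation $\mathsf t\xrightarrow{\forall,\,\mathsf{ai},\,\mathsf t}\cdot\xrightarrow{\mathsf s,\,\mathsf{mix},\,\exists,\,\equiv}C$ whose instances of $\mathsf{ai}$ create exactly the links.*

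*Proof.* We may assume that no existential variable occurs in a value of $\delta$, since replacing such occurrences by a fresh variable changes no leap.

We use induction on the number of vertices. Each appeal to the hypothesis passes to an induced subgraph and restricts $\delta$, which creates no trap. Derivations of $C_1$ and $C_2$ combine into one of $C_1\wedge C_2$: start with $\mathsf t\to\mathsf t\wedge\mathsf t$ and run them side by side, phase by phase.

Write $C$ as a disjunction of one or more formulas that are not disjunctions, and take the first case that applies.

1. *Some disjunct is universal.* Then $C\equiv\forall y.C'$. Derive $\forall y.\mathsf t$, and then derive $C'$ under the quantifier.
2. *Some disjunct is $\exists x.D$, and $x$ has no leap.* Then $x\delta$ contains no bound variable. Derive $C$ with $D[x/x\delta]$ in place of this disjunct, and apply $\exists$.
3. *The disjuncts fall into two nonempty groups with no link between them.* Derive the conjunction of the two groups and apply $\mathsf{mix}$.
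4. *All disjuncts are atoms.* Then $C$ is $\mathsf t$ or $a\vee\bar a$, and at most one $\mathsf{ai}$ is needed.
5. *Otherwise,* we find a conjunction at which to split, as follows.

Each non-atomic disjunct has two *sides*: its two conjuncts, or its existential binder and the rest. Form a multigraph whose nodes are the sides. Match the two sides of each disjunct, and add an edge for each leap between different sides.

An alternating cycle would give a trap. To see this, orient the cycle and take the initial vertices of its leaps. They lie in different disjuncts, so they form a stable set. Each leap ends in the side opposite to the start of the next, so its end sees that set.

By Lemma 8, the sides $X,Y$ of some disjunct are therefore joined by a bridge. As case 3 fails, each atomic disjunct is linked to a literal in some side. So the other disjuncts fall into two groups $\Gamma,\Delta$, possibly empty, with no leap between $X\cup\Gamma$ and $Y\cup\Delta$.

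Suppose that one of the two sides, say $X$, is an existential binder. Then no link leaves $\Gamma$, so $\Gamma$ is empty because case 3 fails. But then the binder has no leap, and case 2 applies. Hence the disjunct is $X\wedge Y$. Derive $(X\vee\Gamma)\wedge(Y\vee\Delta)$ by induction, and finish with $\equiv$ and at most two switches. ∎

## VII. Skew Bifibrations and Structural Derivations

### A. From Structural Derivations to Skew Bifibrations

**Lemma 10.** *The trace of a structural derivation between rectified formulas is a skew bifibration.*

*Proof.* Rectify every line, and consider the following properties of a map $\varphi$.

1. It is a homomorphism, preserves the kind of each binder, and acts on labels by a renaming that fixes free variables.
2. It maps the binders of each literal bijectively onto the binders of its image.
3. It maps each maximal clique onto a maximal clique.

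These properties are closed under composition, so we check them for one rule. The first two hold by inspection: two binders merged by $\mathsf m_\forall$, $\mathsf m_\exists$ or $\mathsf c_\forall$ never bind a common literal, and the binder added by $\mathsf w_\forall$ binds nothing.

For the third, a maximal clique of $D\vee E$ is a maximal clique of $D$ or of $E$, and one of $D\wedge E$ is the union of one of each. The quantifiers $\forall$ and $\exists$ behave like $\vee$ and $\wedge$ with a single vertex. This gives the property for each rewriting, and shows that it persists in any context.

Finally, let $w$ be adjacent to $\varphi(v)$, and extend $v$ to a maximal clique $K$. Since $\varphi(K)$ is maximal, some $u\in K$ has $\varphi(u)$ not adjacent to $w$. Then $u\ne v$, so $u$ is a lifting. ∎

### B. From Skew Bifibrations to Structural Derivations

Let $A$ be rectified and let $B$ be any formula. Call a skew fibration $\varphi\colon⟦B⟧\to⟦A⟧$ ***strict*** if it preserves labels and existential binders, and no variable bound in $A$ is free in $B$.

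**Lemma 11.** *Let $\varphi\colon⟦B⟧\to⟦A⟧$ be strict.*

*(a) If $v,w$ lie in a subformula $D$ of $B$ and have adjacent images, then every lifting of $\varphi(w)$ at $v$ lies in $D$.*

*(b) If a binder $c$ lies in the scope of another binder $b$ with the same label, then both are universal, and only $\vee$ and $\forall$ occur between them in the formula tree.*

*Proof.* (a) By (M), a neighbour of $v$ outside $D$ is adjacent to $w$, so its image is adjacent to $\varphi(w)$.

(b) Since $\varphi(b)=\varphi(c)$, the two binders are not adjacent. So $b$ is universal and has no neighbour in its scope. If $c$ had a neighbour $w$ in that scope, then (a), applied to $b$ and $w$, would give $b$ one too. So $c$ has none, which is the claim. ∎

A ***prefix*** is a possibly empty string of existential quantifiers. For a prefix $P$ and a formula $E$, let both $P\wedge E$ and $E\wedge P$ denote $P.E$. This lets us treat $\wedge$ and $\exists$ together.

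**Lemma 12.** *Let $\varphi\colon⟦B⟧\to⟦A_1\wedge A_2⟧$ be strict, where $A_2$ is a formula and $A_1$ is a formula or a prefix $\exists x$. Then there is a derivation $B\xrightarrow{\mathsf m,\,\mathsf m_\exists,\,\equiv}B_1\wedge B_2$ through whose trace $\varphi$ factors. If $A_i$ is a formula, then so is $B_i$, and the factor restricts to a strict map $⟦B_i⟧\to⟦A_i⟧$. If $A_1=\exists x$, then $B_1=\exists x$.*

*Proof.* Give a vertex of $B$ colour $i$ if its image is in $A_i$. Any lifting of a vertex of $A_i$ has colour $i$, so both colours occur. We first observe:

> (∗) Let $A_i$ be a formula, and let $D$ be a subformula of $B$ whose vertices of colour $i$ are all existential binders. For each such binder $z$, some vertex $e$ outside $D$ is adjacent to $D$ and has its image in the scope of $\varphi(z)$.

It suffices to treat those $z$ for which the scope of $\varphi(z)$ is minimal. Let $e$ be a lifting at $z$ of a literal in that scope. By (M), $\varphi(e)$ is in the scope as well, and it differs from $\varphi(z)$. By minimality, $e\notin D$. This proves (∗).

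By induction on the subformulas $D$ of $B$, we construct derivations $D\to D_1\wedge D_2$, where $D_i$ is a formula or prefix carrying the vertices of colour $i$. Their traces are surjective homomorphisms that merge only binders with equal labels and add edges only between different colours. So $\varphi$ always factors through a homomorphism. In particular, no prefix repeats a variable.

If $D$ has only one colour, take the empty prefix for the other. So let $D$ have both colours. By Lemma 11(a), each vertex of $D$ has a neighbour of the other colour in $D$. Hence $D$ is not universally quantified, and two cases remain.

*Case $D=E\wedge F$ or $D=\exists z.E$.* Apply the induction hypothesis to the immediate subformulas, and pull the resulting prefixes to the front. This is allowed because their variables are not free in $D$: otherwise they would be bound further out in $B$, contrary to Lemma 11(b). Group the conjuncts by colour. Then push each of the front quantifiers onto the group of its own colour, if that group is nonempty. This is allowed because, when both groups are nonempty, $A_1$ and $A_2$ are formulas, and a variable bound in one does not occur in the other.

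*Case $D=E\vee F$.* Both $E$ and $F$ have both colours. By induction we reach $(E_1\wedge E_2)\vee(F_1\wedge F_2)$. If all four parts are formulas, apply $\mathsf m$. Otherwise, say $E_i$ is a prefix. We claim that $F_i$ is the same prefix up to order, so that repeated use of $\mathsf m_\exists$ finishes the case.

The claim is clear if $A_i=\exists x$. Otherwise, let $Z$ be the image of $E_i$, and let $w\in F$ have colour $i$. The vertices $e$ given by (∗) for $E$ lie outside $D$, so they are adjacent to $w$. By (N), every member of $Z$ sees $\varphi(w)$. Now lift $\varphi(w)$ at a vertex of $E$ of the other colour. By Lemma 11(a) the lifting lies in $D$, hence in $E$, so its image is in $Z$. This image sees $\varphi(w)$ without being adjacent to it, so it equals $\varphi(w)$. Thus $F_i$ is a prefix with image contained in $Z$, and symmetry gives the claim.

Finally take $D=B$. If $A_i$ is a formula, then $B_i$ is not a prefix, by (∗). The trace carries liftings to liftings, and liftings of vertices of $A_i$ have colour $i$. So $⟦B_i⟧\to⟦A_i⟧$ is a skew fibration. It is strict, because a variable free in $B_i$ is either free in $B$ or is the variable of the prefix $A_1$. ∎

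**Lemma 13.** *Every strict map $\varphi\colon⟦B⟧\to⟦A⟧$ is the trace of a derivation*

$$B\xrightarrow{\mathsf m,\,\mathsf m_\forall,\,\mathsf m_\exists,\,\equiv}\cdot\xrightarrow{\mathsf{ac},\,\mathsf c_\forall}\cdot\xrightarrow{\mathsf w,\,\mathsf w_\forall,\,\equiv}A.$$

*Proof.* We use induction on the number of vertices of $A$. As before, derivations in disjoint subformulas are run side by side.

*$A$ is an atom.* Then $B$ is a disjunction of copies of $A$, and we use $\mathsf{ac}$.

*$A$ is a conjunction or an existential formula.* Use Lemma 12 and the induction hypothesis.

*$A=A_1\vee A_2$ has no isolated binder.* A skew fibration sends isolated vertices to isolated vertices, so $B$ has no isolated binder either. Thus $B$ is a disjunction of formulas with connected graphs, and each of these maps into one $A_i$. Group them accordingly and apply the induction hypothesis to each group. If a group is empty, finish with $\mathsf w$.

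*$A$ has an isolated binder $y$.* Then $A\equiv\forall y.A_1$. The $k\ge0$ binders of $B$ labelled $y$ are isolated too. Erasing them gives a formula $B_1$ with a strict map to $⟦A_1⟧$.

Rename the isolated binders of $B$ apart and pull them to the front:

$$B\equiv\forall\vec z.\,\forall y_1\dots\forall y_k.(F_1\vee\dots\vee F_n),$$

where the $y_i$ are the former $y$-binders and the $F_j$ have connected graphs. All occurrences of $y$ in one $F_j$ had the same binder, so each $F_j$ contains at most one $y_i$. As long as two of the $y_i$ occur, say $y_1$ and $y_2$, we can therefore group the disjuncts so that

$$\forall y_1.\forall y_2.(D\vee E)\equiv(\forall y_1.D)\vee(\forall y_2.E),$$

and merge the two binders by $\mathsf m_\forall$. When at most one $y_i$ occurs, we have reached $\forall y\dots\forall y.B_1$, up to $\equiv$ and renaming.

Now apply the induction hypothesis under these quantifiers, and merge them by $\mathsf c_\forall$ in the middle phase. If $k=0$, then $y$ is not free in $B$, and we instead introduce $\forall y$ by $\mathsf w_\forall$ at the start of the last phase. ∎

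## VIII. Summary and Proofs of the Main Results

*Proof of Theorem 1.* Part (b) follows from Lemmas 6, 7 and 10.

For (a), choose a rectified $C$ with $⟦C⟧=\mathcal C$ whose bound variables do not occur in $A$. Using $\equiv$, arrange that no disjunction in $C$ has a universal formula as an immediate subformula. Call a maximal string of universal quantifiers a *block*. The binders of a block all have the same neighbours.

The map $\varphi\colon⟦C\rho_\varphi⟧\to⟦A⟧$ is strict, so Lemma 13 gives the last three phases of (1).

For the first two phases, we must allow for capture of variables in $C\rho_\varphi$. By Lemma 11(b), this can happen only within a block. So $C\rho_\varphi$ has a rectified form $C'$ obtained by applying a renaming $\tau$ to the literals of $C$. Here $\tau$ agrees with $\rho_\varphi$ on free variables, fixes existential variables, and sends each universal variable to the innermost variable of its block with the same image.

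By Lemma 6, $C$ has a safe dualizer $\delta$. Then $x\mapsto x\delta\tau$ is a dualizer of $C'$. Its leaps are the links and the pairs $\{x,y\tau\}$ for the $\delta$-leaps $\{x,y\}$. Since $y$ and $y\tau$ have the same neighbours, restoring $y$ in each chosen leap would turn a trap of $C'$ into a trap of $C$. So this dualizer is safe, and Lemma 9 gives the first two phases. ∎

If $\rho_\varphi$ fixes free variables and $\varphi$ is injective on each block, then $\tau$ is the identity, and applying (b) to the derivation from (a) returns $\varphi$ itself. This covers all combinatorial proofs in the sense of [3], so it gives full completeness. For the more liberal renamings of [1], an exact round trip needs some proviso, since no trace renames a free variable.

*Proof of Corollary 2.* Theorem 1(a) gives (ii)⇒(iii), since the first two phases remove no $\mathsf f$ and the next two add none. Clearly (iii)⇒(iv), and (iv)⇒(i) holds because every rule is sound.

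For (i)⇒(ii), we postpone contraction and weakening in the usual way (compare [3], [4]). Every valid formula has a cut-free one-sided sequent proof [17], with axioms $\vdash\mathsf t$ and $\vdash a,\bar a$ for predicate atoms $a$, rules for $\vee,\wedge,\forall,\exists$, contraction and weakening. By Theorem 1(b), it suffices to prove the following by induction on such a proof of $\vdash A_1,\dots,A_n$:

> There are a nonempty set $I$ of indices and $\mathsf f$-free formulas $B_i$ with $B_i\xrightarrow{\mathsf{Str}}A_i$ for $i\in I$, such that $\mathsf t\xrightarrow{\mathsf{MLS1^X}}\bigvee_{i\in I}B_i$.

The axioms are immediate. If some premise has no active formula indexed in $I$, as in weakening, its data serve for the conclusion. Otherwise we proceed as follows.

- For $\vee$ and contraction, take the disjunction of the active $B_i$. Where needed, finish with $\mathsf w$ or with $D\vee D\to D$, which Lemma 13 provides.
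- For $\wedge$, combine the two linear derivations as at the end of Lemma 9.
- For $\forall$, put the linear derivation under the quantifier. Structural rules remove no free variable, so the eigenvariable is not free in the other $B_i$, and $\equiv$ moves the quantifier into place.
- For $\exists$, we have $B\xrightarrow{\mathsf{Str}}D[x/r]$. Read backwards, structural rules copy, delete and rearrange atoms without comparing them. Replaying them backwards from $D$ gives $B_0\xrightarrow{\mathsf{Str}}D$ with $B=B_0[x/r]$. Take $\exists x.B_0$. ∎

*Proof of Proposition 3.* Call the formula $A$, and suppose that $\mathsf t\xrightarrow{\forall,\mathsf{ai},\mathsf t,\mathsf s,\mathsf{mix},\equiv}E\xrightarrow{\exists}A'\xrightarrow{\mathsf{Str}}A$ with $E$ and $A'$ rectified. By Lemma 10, each universal binder of $A'$ has a neighbour $q$, whereas no $\bar p$-literal has one. So no $\bar p$-literal lies in the scope of a universal binder. By lifting and (M), each $q$ is also adjacent to a $p$-literal. Both facts hold in $E$ as well.

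The formula $E$ is valid and has no existential quantifier, so erasing its quantifiers $\forall y_k$ leaves a tautology. Make $q$ true, the atoms $py_k$ false, and all other atoms $pr$ true. Then the only true literals are the occurrences of $q$. These are pairwise non-adjacent and each has a neighbour, so every maximal clique contains a false literal. Hence the formula is false, a contradiction. ∎

## IX. Conclusion

Both halves of the correspondence can be proved by induction on first-order formulas and derivations directly. In the linear half, traps take the place of frames, and the structure of most general unifiers is needed only once, to compare traps with bimatchings. In the structural half, the locality of skew liftings produces the medial steps in their final order, so nothing has to be permuted afterwards.
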